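\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\div{\mathrm{div}}
\def\bbp{{\boldsymbol{p}}}
\def\bba{{\boldsymbol{a}}}
\def\1{{\mathbf 1}}
\def\bB{{\mathbf B}}
\def\bE{{\mathbf E}}
\def\bP{{\mathbf P}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\mE{{\mathbb E}}
\def\mI{{\mathbb I}}
\def\mL{{\mathbb L}}
\def\mN{{\mathbb N}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\sF{{\mathscr F}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

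\title[Entropy and second order McKean-Vlasov SDEs]
{An entropy proof of weak existence for second order McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's theorem on weak existence and Besov regularity for second order
SDEs with measurable, density-distribution dependent coefficients. One time-weighted bound on the
Fisher information replaces De Giorgi's iteration, the maximum principle with distribution-valued
source and Krylov's estimate. It allows more drifts and gives more regularity.
We also settle a point about the localized norm in the hypothesis. If the norm is Galilean
invariant, as the original proof requires, the theorem holds for every initial law. With the norm
as literally defined, it holds when the initial velocity is integrable, and it can fail otherwise.

\bigskip
\noindent\textbf{Keywords}: McKean-Vlasov SDE, kinetic Fokker-Planck-Kolmogorov equation,
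entropy, Fisher information, Duhamel's formula.

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60H10, 35Q84, 35H10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the second order McKean-Vlasov SDE
\begin{align}\label{SDE}
\dif X_t=V_t\dif t,\qquad \dif V_t=b_\rho(t,Z_t)\dif t+\sqrt{2a_\rho(t,X_t)}\,\dif W_t.
\end{align}
Here $Z_t=(X_t,V_t)\in\mR^{2d}$ has density $\rho_t$, and $W$ is a $d$-dimensional Brownian motion.
With $z=(x,v)$ and $\langle\rho_t\rangle(x):=\int\rho_t(x,v)\dif v$, the coefficients are
\begin{align*}
b_\rho(t,z)&:=\int_{\mR^{2d}}b(t,z,\rho_t(z),z')\rho_t(z')\dif z',\\
a_\rho(t,x)&:=\int_{\mR^{2d}}a(t,x,\langle\rho_t\rangle(x),z')\rho_t(z')\dif z'.
\end{align*}
The Borel functions $b(t,z,r,z')$ and $a(t,x,r,z')$ take values in $\mR^d$ and in the symmetric
$d\times d$ matrices, and for some $0<\kappa_0<\kappa_1$,
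\begin{align}\label{ELL}
\kappa_0\mI\leq a\leq\kappa_1\mI.
\end{align}
The corresponding kinetic Fokker-Planck-Kolmogorov equation (FPKE) is
\begin{align}\label{FPK}
\p_t\rho=\p_{v_i}\p_{v_j}(a_\rho^{ij}\rho)-v\cdot\nabla_x\rho-\div_v(b_\rho\rho).
\end{align}

First order SDEs that depend pointwise on their own density were solved by Barbu and R\"ockner
\cite{BR20} through the FPKE, and by Hao, R\"ockner and Zhang \cite{HRZ21} through Euler's scheme.
The existence theorem for \eqref{SDE}, with no continuity in $z$ and a singular drift, is due to Zhang
\cite[Theorem 1.3]{Zh21}. His proof rests on a maximum principle for kinetic equations whose source
lies in a Besov space of negative order. It is obtained by De Giorgi's iteration in mixed norms,
building on \cite{PP04,GIMV19}, together with paraproduct estimates. A Krylov estimate and the
Aubin-Lions lemma then give compactness. Among later works, Pascucci, Rondelli and Veretennikov
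\cite{PRV24} treat coefficients that are continuous in $x$ and do not depend on the density, and
\cite{AIN24,Au26} construct fundamental solutions of linear kinetic equations with rough coefficients.
We know of no other proof of Zhang's theorem.

\subsection{Main result}

\begin{definition}\label{Def}
A weak solution of \eqref{SDE} with initial law $\nu$ consists of a stochastic basis
$(\Omega,\sF,\bP;(\sF_t))$, an $\sF_t$-Brownian motion $W$ and a continuous adapted process $Z$ such that
$Z_0$ has law $\nu$, $Z_t$ has a density $\rho_t$ for almost every $t$, and \eqref{SDE} holds almost surely
in integral form for all $t\geq0$.
\end{definition}

Let $\bba:=(3,\dots,3,1,\dots,1)\in\mR^{d}\times\mR^d$. For $\bbp\in(1,\infty)^{2d}$, let $\|\cdot\|_\bbp$ be the
norm of the mixed space $\mL^\bbp=L^{p_1}_{z_1}\cdots L^{p_{2d}}_{z_{2d}}$. Operations on multi-indices
are componentwise, and $\1=(1,\dots,1)$. We fix $(q_1,\bbp_1)\in(2,\infty)^{1+2d}$ with
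\begin{align}\label{TH}
\theta:=1-\tfrac2{q_1}-\bba\cdot\tfrac1{\bbp_1}>0.
\end{align}
For a function $f(t,z)$, extended by zero where it is undefined, and $u\in\mR^d$, put
$$
\nor f\nor:=\sup_Q\|\1_Qf\|_{\mL^{q_1}_t(\mL^{\bbp_1}_z)},\qquad f^u(t,x,v):=f(t,x+tu,v),
$$
where $Q$ runs over the translates of $[0,1]^{1+2d}$. By covering, $\nor\cdot\nor$ is equivalent to the
localized norm of \cite[(5.2)]{Zh21}. The assumptions on the coefficients are as follows.
\begin{enumerate}[{\bf (H$_1$)}]
\item The map $r\mapsto b(t,z,r,z')$ is continuous for almost every $(t,z,z')$, and
$|b(t,z,r,z')|\leq h(t,z-z')$ for a Borel function $h$ with $\nor h\nor<\infty$.
\item Condition \eqref{ELL} holds, and $r\mapsto a(t,x,r,z')$ is continuous for every $(t,x,z')$.
\end{enumerate}
We call $(\alpha,q,\bbp)\in(0,1)\times(1,\infty)^{1+2d}$ \emph{admissible} if
\begin{align}\label{ADM}
\gamma:=\alpha+\bba\cdot(\1-\tfrac1\bbp)<1\wedge\tfrac2q.
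\end{align}

\begin{theorem}\label{Main}
Assume {\bf (H$_1$)} and {\bf (H$_2$)}. Let $\nu$ be a probability measure on $\mR^{2d}$, and suppose that either
\begin{enumerate}[\rm (a)]
\item $\sup_{u\in\mR^d}\nor h^u\nor<\infty$, with no condition on $\nu$; or
\item $\int|v|\,\nu(\dif z)<\infty$, with no further condition on $h$.
\end{enumerate}
Then \eqref{SDE} has a weak solution with initial law $\nu$. Its density solves \eqref{FPK} in the sense of
distributions with initial value $\nu$, and for every admissible $(\alpha,q,\bbp)$ and $T>0$,
\begin{align}\label{REG}
\|\rho\1_{[0,T]}\|_{\mL^q_t(\bB^\alpha_{\bbp;\bba})}<\infty.
\end{align}
The anisotropic Besov space $\bB^\alpha_{\bbp;\bba}$ is recalled in Subsection \ref{SBes}.
\end{theorem}

\begin{remark}\label{Rem}\rm
(i) Theorem 1.3 of \cite{Zh21} requires $q_1<4$, which we do not need. It gives \eqref{REG} when
$\frac2q<1+\alpha$ and $\frac2q+\bba\cdot(\frac1\bbp-\1)>2\alpha$. These inequalities say that
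$\gamma<\frac2q-\alpha<1$, so they imply \eqref{ADM}. It also assumes that the local modulus of
continuity of $b$ in $r$ tends to zero in $L^1_{loc}$. The modulus is monotone, so this implies the
continuity in {\bf (H$_1$)}.

(ii) The alternative (a)/(b) is not written in \cite{Zh21}, but it cannot be omitted:
Proposition \ref{Cex} shows that the statement is false without it. The proof in \cite{Zh21} treats the
localized norm as invariant under $f\mapsto f^u$; see Step 1 of the proof of Theorem 5.1 there.
This is legitimate, for instance, if the spatial supremum is taken inside the time integral, so that the
hypothesis becomes
\begin{align}\label{IN}
\sup_{t_0}\int_{t_0}^{t_0+1}\sup_{z_0}\big\|\1_{z_0+[0,1]^{2d}}h(t)\big\|_{\bbp_1}^{q_1}\dif t<\infty.
\end{align}
Clearly \eqref{IN} implies (a). Thus case (a) is Zhang's theorem, for all $\nu$, with the norm understood
as his proof requires, while case (b) deals with the norm as printed.

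(iii) We quote the arXiv version of \cite{Zh21}, and have corrected the sign of the drift term in \eqref{FPK}.
The separate result of that paper on generalized martingale problems with bounded drift is not discussed here.
\end{remark}

The proof works with the entropy $H=\int\rho\log\rho$ and the dissipation
$$
D(t):=\int\frac{|\nabla_v\rho_t|^2}{\rho_t}+\int|b_\rho|^2\rho_t.
$$
As observed in \cite{Zh21}, equation \eqref{FPK} has divergence form because $a_\rho$ does not depend on $v$.
Hence $H(s)$ controls $\int_s^TD$, up to lower order terms. Conversely, Duhamel's formula for the Kolmogorov
operator controls the Besov norms of $\rho$, and hence $H$, by $\sqrt D$. Because of this square root,
$\cE:=\int_0^Tt^\eps D(t)\dif t$ satisfies
$$
\cE\leq C(1+\sqrt\cE),
$$
and no iteration is needed. The weight $t^\eps$ takes care of the infinite entropy of $\nu$.

The ingredients are classical. Playing entropy, Fisher information and the first moment against one another
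goes back to Nash \cite{Na58}. For bounds on the Fisher information by $\int|b|^2\rho$, see
\cite[Section 7.4]{BKRS}. Entropy dissipation is used for compactness in kinetic equations in
\cite{DL88,CS25}, and for singular interactions in \cite{FHM14,HZZZ}. Viewing a rough kinetic equation as
Kolmogorov's equation with a source in divergence form is the device of \cite{PP04}, also used in \cite{Zh21}.
We absorb the drift by Fleming's logarithmic transformation \cite{Fl78} and Khasminskii's lemma \cite{Kh59}.
Our approximation is Tonelli's time delay, close in spirit to \cite{HRZ21}. What we add is the way these are
combined into a closed estimate for measure data.

\subsection{Plan of the paper}
Section 2 contains two estimates for the constant coefficient Kolmogorov process.
Section 3 proves the a priori estimate for linear equations with smooth coefficients.
Section 4 deduces Theorem \ref{Main}. Section 5, which is not needed for the proof, contains the counterexample.

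We write $A\lesssim B$ for $A\leq CB$, where $C$ depends only on the parameters of the statement being proved.
Integrals without a domain are over $\mR^{2d}$, and $\mL^q_T:=L^q([0,T])$.

\section{Preliminary}

To treat both cases at once, let $U:=\mR^d$ in case (a) and $U:=\{0\}$ in case (b), and put
$$
\nor f\nor_U:=\sup_{u\in U}\nor f^u\nor,\qquad |v|_U:={\rm dist}(v,U).
$$
In both cases $\nor h\nor_U<\infty$ and $\int|v|_U\,\nu(\dif z)<\infty$. The norm $\nor\cdot\nor_U$ is invariant
under translations in $(t,z)$. In Sections 2 and 3 we take $0<T\leq T_0$. Constants may depend on $T_0$, but not on $T$.

\subsection{Anisotropic Besov spaces}\label{SBes}
For $\alpha\in(0,1)$ and $\bbp\in(1,\infty)^{2d}$ we use on $\bB^\alpha_{\bbp;\bba}$ the usual difference norm
$$
\|f\|_{\alpha,\bbp}:=\|f\|_\bbp+\sup_{y\neq0}\frac{\|f(\cdot+y)-f\|_\bbp}{|y|_\bba^\alpha},
\qquad |y|_\bba:=\sum_i|y_i|^{1/a_i}.
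$$
It dominates the Littlewood-Paley norm used in \cite{Zh21}. Indeed, the $j$-th block, $j\geq1$, is the convolution with
a kernel $K_j$ such that $\int K_j=0$ and $\int|K_j(y)||y|_\bba^\alpha\dif y\lesssim2^{-j\alpha}$.

For a finite signed measure $\mu$, set
$\|\mu\|_\bbp:=\sup\{\mu(\varphi):\varphi\in C_c,\ \|\varphi\|_{\bbp'}\leq1\}$, where $\bbp'$ is the conjugate index.
Since $\mL^\bbp$ is the dual of $\mL^{\bbp'}$ (see \cite{BP61}), this is the norm of the density of $\mu$, and it is infinite if there
is no density. In this way $\|\cdot\|_{\alpha,\bbp}$ extends to measures as a supremum of weakly continuous linear functionals.
It is therefore weakly lower semicontinuous, and it obeys Minkowski's integral inequality.

Let $\psi^{(t)}(x,v):=t^{-2d}\psi(t^{-3/2}x,t^{-1/2}v)$. With $\gamma$ as defined in \eqref{ADM}, a change of variables gives
\begin{align}\label{SC}
\|\psi^{(t)}\|_\bbp=t^{-\frac12\bba\cdot(\1-\frac1\bbp)}\|\psi\|_\bbp,\qquad
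\|\psi^{(t)}\|_{\alpha,\bbp}\lesssim t^{-\frac\gamma2}\|\psi\|_{\alpha,\bbp},\quad t\leq T_0.
\end{align}
The last norm is finite when $\psi$ belongs to the Schwartz space $\cS$.

\subsection{The Kolmogorov process}
Let $\Gamma_tz:=(x+tv,v)$ and
$$
Y^z_t:=\Gamma_tz+\sqrt2\Big(\int_0^tW_r\dif r,\ W_t\Big).
$$
This process has generator $\Delta_v+v\cdot\nabla_x$. The density of $Y^z_t$ is $g^{(t)}(\cdot-\Gamma_tz)$, where $g$ is the
nondegenerate Gaussian density of $Y^0_1$.

\begin{lemma}\label{Duh}
Let $\rho,F\in C([0,T];\cS)$ satisfy $\p_t\rho+v\cdot\nabla_x\rho=\Delta_v\rho+\div_vF$, where $\rho_0$ is a probability density. Then
$$
\|\rho_t\|_{\alpha,\bbp}\lesssim t^{-\frac\gamma2}+\int_0^t(t-s)^{-\frac{1+\gamma}2}\|F_s\|_{L^1}\dif s,\qquad 0<t\leq T.
$$
\end{lemma}
\begin{proof}
Put $k:=\nabla_xg+\nabla_vg$. Duhamel's formula and an integration by parts give
$$
\rho_t=\int g^{(t)}(\cdot-\Gamma_ty)\rho_0(y)\dif y
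+\int_0^t(t-s)^{-\frac12}\int k^{(t-s)}(\cdot-\Gamma_{t-s}y)\cdot F_s(y)\dif y\dif s.
$$
The norm is translation invariant, so Minkowski's inequality and \eqref{SC} give the result.
\end{proof}

The next lemma is the only place where $\theta>0$ is used.

\begin{lemma}\label{Exp}
Let $\lambda>0$ and $\nor\1_{[0,T]}\beta\nor\leq K$. Then for $s\in[0,T]$ and $z=(x,v)$,
$$
0\leq w(s,z):=\log\bE\exp\Big(\lambda\int_s^T|\beta|^2(t,Y^z_{t-s})\dif t\Big)\leq C(1+T|v|),
$$
where $C=C(\lambda,K,T_0,d,q_1,\bbp_1)$.
\end{lemma}
\begin{proof}
Set $\beta=0$ outside $[0,T]$.

({\sc Step 1}) Let $s\in\mR$, $\delta\leq1$ and $\delta|v|\leq1$. Summing over unit cubes, we see that
$f(t,y):=|\beta|^2(s+t,z+y)\e^{-|y|}$ has norm $\lesssim K^2$ in $L^{q_1/2}([0,1];\mL^{\bbp_1/2})$.
Put $\tilde g(y):=\e^{1+|y|}g(y)$. For $t\leq\delta$, H\"older's inequality and \eqref{SC} give
$$
\bE|\beta|^2(s+t,Y^z_t)\leq\int f(t,y)\,\tilde g^{(t)}\big(y-(tv,0)\big)\dif y
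\lesssim t^{-\bba\cdot\frac1{\bbp_1}}\|f(t)\|_{\bbp_1/2}.
$$
By H\"older's inequality in time and \eqref{TH},
\begin{align}\label{KATO}
\bE\int_0^\delta|\beta|^2(s+t,Y^z_t)\dif t\leq C_0\delta^\theta.
\end{align}

({\sc Step 2}) Fix an integer $m\geq T_0$ with $2\lambda C_0(T_0/m)^\theta\leq\frac12$. For $N\in\mN$ let
$f_N:=2\lambda|\beta|^2\1_{\{T|v|\leq N\}}$ and $\delta:=T/(mN)$. We apply \eqref{KATO} at the first entrance of $Y^z$ into
$\{T|v|\leq N\}$. By the strong Markov property,
$$
\bE\int_0^\delta f_N(s+t,Y^z_t)\dif t\leq\tfrac12\quad\mbox{for all }(s,z).
$$
By the Markov property, the $j$-th moment of this integral is at most $j!\,2^{-j}$, so its exponential moment is at most $2$
(Khasminskii's lemma). Using $mN$ consecutive intervals, we get
$$
\bE\exp\int_0^Tf_N(s+t,Y^z_t)\dif t\leq2^{mN}.
$$
Let $S:=T\sup_{t\leq T}|v+\sqrt2W_t|$. Then $\bP(S\geq N-1)\leq\e^{-m(N-1)}\bE\e^{mS}\lesssim\e^{mT|v|-mN}$.
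The Cauchy-Schwarz inequality on each event $\{N-1\leq S<N\}$ yields
$$
\e^{w(s,z)}\leq\sum_{N\geq1}2^{mN/2}\,\bP(S\geq N-1)^{1/2}\lesssim\e^{mT|v|/2}\sum_{N\geq1}(2/\e)^{mN/2}.
$$
The series converges, and the lemma follows.
\end{proof}

\section{Entropy estimate for linear kinetic equations}

In this section $A(t,x)$ and $\beta(t,z)$ are smooth, and bounded with all their derivatives, for $t\in[0,T]$.
The matrix $A$ is symmetric and satisfies \eqref{ELL}. Let $\mu_t$ be the law of the solution $Z_t$ of
\begin{align}\label{LIN}
\dif X_t=V_t\dif t,\qquad\dif V_t=\beta(t,Z_t)\dif t+\sqrt{2A(t,X_t)}\,\dif W_t.
\end{align}

\begin{theorem}\label{Apr}
Suppose that $\nor\1_{[0,T]}\beta\nor_U\leq K$ and that $(\alpha,q,\bbp)$ is admissible. Then
$$
\|\mu\|_{\mL^q_T(\bB^\alpha_{\bbp;\bba})}+\bE\int_0^T|\beta|^{3/2}(t,Z_t)\dif t\leq C\big(1+T\,\bE|V_0|_U\big),
$$
where $C$ depends only on $K,T_0,d,\kappa_0,\kappa_1,q_1,\bbp_1,\alpha,q,\bbp$.
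\end{theorem}

\begin{proof}
We proceed in four steps.

({\sc Step 1}) \emph{Reductions.} By Minkowski's inequality we may take $Z_0=z_0=(x_0,v_0)$ deterministic.
Let $u$ be the point of $U$ nearest to $v_0$. Then $Z_t-(tu,u)$ solves \eqref{LIN} with coefficients $A(t,x+tu)$ and
$\beta^u(t,x,v+u)$, and its initial speed is $|v_0|_U$. So it suffices to prove the bound $C\Lambda$, where
$$
\Lambda:=1+T|v_0|,
$$
assuming only $\nor\1_{[0,T]}\beta\nor\leq K$. The law $\mu_t$ depends weakly continuously on $\mu_0$. By lower semicontinuity
and Fatou's lemma, we may therefore replace $\delta_{z_0}$ by a smooth density $\rho_0$ supported in $\{|z-z_0|\leq1\}$.

Now $\mu_t$ has a density $\rho\in C^1([0,T];\cS)$. Since $A$ does not depend on $v$, it solves
\begin{align}\label{PDE}
\p_t\rho+v\cdot\nabla_x\rho=\div_v(A\nabla_v\rho-\beta\rho)=\Delta_v\rho+\div_vF,
\end{align}
where $F:=(A-\mI)\nabla_v\rho-\beta\rho$. This qualitative regularity is classical and does not use hypoellipticity.
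The Feynman-Kac formula gives a solution of \eqref{PDE} that can be differentiated under the expectation
(see \cite[Sections 2.8, 2.9]{Kr80}). It decays rapidly with all its derivatives, because $\rho_0$ has compact support and the
backward stochastic characteristic from $z$ differs from $\Gamma_{-t}z$ by a term whose moments are bounded uniformly in $z$.
Duality with the backward equation identifies this solution with $\mu_t$.

({\sc Step 2}) \emph{The entropy controls the dissipation.} Note that $\nabla_v\rho$ and $F$ vanish where $\rho=0$.
With $0/0:=0$, define
$$
H(t):=\int\rho_t\log\rho_t,\qquad B(t):=\int|\beta|^2\rho_t,\qquad D(t):=\int\frac{|\nabla_v\rho_t|^2}{\rho_t}+B(t).
$$
By the Cauchy-Schwarz inequality, with $c_1:=1+(1+\kappa_1)^2$,
\begin{align}\label{FD}
\|F_t\|_{L^1}^2\leq\int\frac{|F_t|^2}{\rho_t}\leq c_1D(t).
\end{align}
For $\eta>0$ let $\Psi_\eta(r):=\int_0^r(1+\log(\tau+\eta))\dif\tau$. The first form of \eqref{PDE} gives
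$$
\frac{\dif}{\dif t}\int\Psi_\eta(\rho)=-\int\frac{(A\nabla_v\rho-\beta\rho)\cdot\nabla_v\rho}{\rho+\eta}
\leq-\frac{\kappa_0}2\int\frac{|\nabla_v\rho|^2}{\rho+\eta}+\frac{B}{2\kappa_0}.
$$
Integrate over $[s,T]$ and let $\eta\downarrow0$. By monotone convergence, with $c_0:=1+\kappa_0^{-2}$,
\begin{align}\label{ENT}
\int_s^TD\leq\frac2{\kappa_0}\big(H(s)-H(T)\big)+c_0\int_s^TB.
\end{align}
In particular $\int_0^TD<\infty$.

To absorb the last term, take $w$ from Lemma \ref{Exp} with $\lambda:=c_0c_1/2$. The function $\e^w\geq1$ has bounded
$z$-derivatives of all orders, and $(\p_t+v\cdot\nabla_x+\Delta_v+\lambda|\beta|^2)\e^w=0$ by the Feynman-Kac formula. Thus
$$
\p_tw+v\cdot\nabla_xw+\Delta_vw=-|\nabla_vw|^2-\lambda|\beta|^2,\qquad w(T)=0.
$$
The second form of \eqref{PDE} and \eqref{FD} now give
$$
\frac{\dif}{\dif t}\int w\rho=-\lambda B-\int\big(|\nabla_vw|^2\rho+F\cdot\nabla_vw\big)\leq-\lambda B+\frac{c_1}4D.
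$$
Hence $c_0\int_s^TB\leq\frac2{c_1}\int w(s)\rho_s+\frac12\int_s^TD$, and \eqref{ENT} becomes
\begin{align}\label{ENT2}
\int_s^TD\leq\frac4{\kappa_0}\big(H(s)-H(T)\big)+\frac4{c_1}\int w(s)\rho_s.
\end{align}

({\sc Step 3}) \emph{The dissipation controls the entropy.} Fix $\eps\in(0,\frac12]$ and put
$$
\cE:=\int_0^Tt^\eps D(t)\dif t=\eps\int_0^Ts^{\eps-1}\Big(\int_s^TD\Big)\dif s<\infty.
$$
Since $\bE\int_0^T|\beta|(t,Z_t)\dif t\leq\int_0^T\sqrt D\lesssim\sqrt\cE$, equation \eqref{LIN} gives
$$
\sup_{t\leq T}\bE|Z_t-\Gamma_tz_0|\lesssim1+\sqrt\cE.
$$
By Lemma \ref{Exp}, it follows that $\int w(s)\rho_s\lesssim\Lambda+\sqrt\cE$. By Jensen's inequality, for any $p>1$,
\begin{align*}
-H(T)&\leq\bE|Z_T-\Gamma_Tz_0|+\log\int\e^{-|z|}\dif z,\\
H(s)&\leq\frac1{p-1}\log\int\rho_s^p\leq\frac p{p-1}\|\rho_s\|_{L^p}.
\end{align*}
Inserting these bounds in \eqref{ENT2}, we find
\begin{align}\label{E1}
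\cE\lesssim\Lambda+\sqrt\cE+\int_0^Tt^{\eps-1}\|\rho_t\|_{L^p}\dif t.
\end{align}
Choose $p$ with $4d(1-\frac1p)=\frac\eps4$. We apply Lemma \ref{Duh} with the indices $\frac\eps4$ and $(p,\dots,p)$, for which
the exponent $\gamma$ equals $\frac\eps2$. By \eqref{FD} and Fubini's theorem, the last integral in \eqref{E1} is at most a constant times
$$
1+\int_0^T\sqrt{D(s)}\int_s^\infty t^{\eps-1}(t-s)^{-\frac12-\frac\eps4}\dif t\,\dif s
\lesssim1+\int_0^T\sqrt{s^\eps D(s)}\,s^{\frac\eps4-\frac12}\dif s\lesssim1+\sqrt\cE.
$$
Thus $\cE\lesssim\Lambda+\sqrt\cE$. As $\cE$ is finite, $\cE\lesssim\Lambda$.

({\sc Step 4}) \emph{Conclusion.} Given $r\in[1,2)$, take $\eps<\frac2r-1$ in Step 3. H\"older's inequality gives
\begin{align}\label{DR}
\|\sqrt D\|_{\mL^r_T}\lesssim\sqrt\Lambda.
\end{align}
With $r=\frac32$ we obtain $\bE\int_0^T|\beta|^{3/2}(t,Z_t)\dif t\leq\int_0^TD^{3/4}\lesssim\Lambda$.

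Now let $(\alpha,q,\bbp)$ be admissible. Since $\gamma<1$, we may assume $q\geq2$. Choose $0<\eta<\frac1q-\frac\gamma2$ and put
$\frac1r:=\frac12+\eta$ and $\frac1\sigma:=\frac12+\frac1q-\eta$. Then $t^{-\gamma/2}\in\mL^q_{T_0}$,
$t^{-(1+\gamma)/2}\in\mL^\sigma_{T_0}$ and $\frac1r+\frac1\sigma=1+\frac1q$. By Lemma \ref{Duh}, \eqref{FD}, Young's convolution
inequality and \eqref{DR},
$$
\|\rho\|_{\mL^q_T(\bB^\alpha_{\bbp;\bba})}\lesssim1+\|\sqrt D\|_{\mL^r_T}\lesssim\Lambda.
$$
This proves the theorem.
\end{proof}

\section{Weak solutions of the McKean-Vlasov SDE}

We now assume the hypotheses of Theorem \ref{Main}. First we estimate the drift generated by a solution of \eqref{LIN}.

\begin{lemma}\label{Cov}
Let $Z$ solve \eqref{LIN} on $J=[s,s+\delta]$, where $\delta\leq1$, and have density $\rho_t$ for almost every $t$. Put
$\ell:=\delta|V_s|_U+\int_J|\beta|(t,Z_t)\dif t$. Then for every unit cube $Q\subset\mR^{2d}$,
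$$
\nor\1_Jb_\rho\nor_U+\int_J\int_Q\int h^2(t,z-z')\rho_t(z')\dif z'\dif z\dif t\leq C(1+\bE\ell),
$$
where $C$ depends only on $\nor h\nor_U,d,\kappa_1,q_1$.
\end{lemma}
\begin{proof}
Let $u$ be the point of $U$ nearest to $V_s$. Put $\tilde Z_t:=(X_t-tu,V_t)$, $M_t:=\int_s^t\sqrt{2A}\,\dif W$ and $S:=\sup_J|M|$.
By the Burkholder-Davis-Gundy inequality, each moment of $S$ is bounded in terms of $d$ and $\kappa_1$.
The curve $\tilde Z-(0,M)$ has length at most $2\ell+S$ on $J$. So $\tilde Z(J)$ is covered by at most
$N:=C_d(1+\ell)(1+S)^{d+1}$ unit cubes.

Let $f(t,z):=\1_J(t)h(t,z-Z_t)$. For $u'\in U$ and $t\in J$ we have $f^{u'}(t,z)=h^{u'-u}(t,z-\tilde Z_t)$.
For each $t\in J$, the set $Q-\tilde Z_t$ lies in one of at most $N$ fixed cubes of side $2$. Hence
$\nor f\nor_U^{q_1}\lesssim N$. Since $q_1>2$, H\"older's inequality gives
$$
\bE N^{2/q_1}\lesssim(1+\bE\ell)^{2/q_1}.
$$
Now $\1_J|b_\rho|\leq\bE f$, so $\nor\1_Jb_\rho\nor_U\lesssim\bE N^{1/q_1}$ by Minkowski's inequality.
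The triple integral equals $\bE\|f\|^2_{L^2(J\times Q)}\lesssim\bE N^{2/q_1}$.
\end{proof}

Let $\phi\in C_c^\infty((1,2)\times\mR^{2d})$ be a probability density and $\phi_n:=n^{1+2d}\phi(n\,\cdot)$.
For $t<0$ set $a_\rho:=\kappa_0\mI$ and $b_\rho:=0$. Let $Z^n$ solve \eqref{LIN} with initial law $\nu$ and coefficients
\begin{align}\label{APP}
A_n:=\phi_n*a_{\rho^n},\qquad\beta_n:=\phi_n*b_{\rho^n},
\end{align}
where $\rho^n_t$ is the density of $Z^n_t$ and the convolution is in $(t,z)$.

This definition is explicit, because $\phi_n$ looks at least $1/n$ into the past. Indeed, suppose that $Z^n$ has been constructed on
$[0,k/n]$, with coefficients as in Section 3. Theorem \ref{Apr} provides $\rho^n_t$ for almost every $t\leq k/n$, and Lemma \ref{Cov}
gives $\nor\1_{[0,k/n]}b_{\rho^n}\nor<\infty$. So \eqref{APP} defines coefficients as in Section 3 on $[0,(k+1)/n]$, and $Z^n$
extends to that interval. We always use jointly Borel versions of the densities.

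\begin{lemma}\label{Uni}
For every $T\geq1$, admissible $(\alpha,q,\bbp)$ and unit cube $Q\subset\mR^{2d}$,
\begin{gather}
\sup_n\Big(\|\rho^n\|_{\mL^q_T(\bB^\alpha_{\bbp;\bba})}+\int_0^T\!\!\int|\beta_n|^{3/2}\rho^n\Big)<\infty,\label{U1}\\
\sup_n\int_0^T\!\!\int_Q\int h^2(t,z-z')\rho^n_t(z')\dif z'\dif z\dif t<\infty.\label{U2}
\end{gather}
\end{lemma}
\begin{proof}
All constants below are independent of $n$. The function
$$
\Phi(\delta):=\delta+\sup_{s\leq T}\bE\Big(\delta|V^n_s|_U+\int_s^{(s+\delta)\wedge T}|\beta_n|(t,Z^n_t)\dif t\Big)
$$
is continuous, with $\Phi(0)=0$ and $\Phi(1)\geq1$. Choose $\delta=\delta_n\in(0,1]$ with $\Phi(\delta)=1$.
By Lemma \ref{Cov}, there is a constant $K$ such that $\nor\1_Jb_{\rho^n}\nor_U\leq K$ for every interval $J\subset[0,T]$ of length
at most $\delta$. Since $\beta_n$ is an average of translates of $b_{\rho^n}$ taken from the past, also $\nor\1_J\beta_n\nor_U\leq K$.
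H\"older's inequality, Theorem \ref{Apr} on $J$ and the bound $\delta\,\bE|V^n_s|_U\leq1$ give
$$
\bE\int_J|\beta_n|(t,Z^n_t)\dif t\lesssim\delta^{1/3}.
$$
Summing over at most $2T/\delta$ such intervals, we get $\sup_{s\leq T}\bE|V^n_s|_U\lesssim\delta^{-2/3}$ from \eqref{LIN}.
Therefore $1=\Phi(\delta)\lesssim\delta^{1/3}$, that is, $\inf_n\delta_n>0$.

So a bounded number of intervals $J$ covers $[0,T]$. Lemma \ref{Cov} gives \eqref{U2}. Moreover
$\sup_n\nor\1_{[0,T]}\beta_n\nor_U<\infty$, and Theorem \ref{Apr} gives \eqref{U1}.
\end{proof}

\begin{remark}\rm
Under \eqref{IN}, both $\sup_n\nor\beta_n\nor_U<\infty$ and \eqref{U2} follow at once from Minkowski's inequality.
Lemma \ref{Cov} and the choice of $\delta_n$ are needed only for our weaker hypotheses.
\end{remark}

\begin{lemma}\label{Comp}
Along a subsequence, the laws $\mP_n$ of $Z^n$ converge weakly on $C(\mR_+;\mR^{2d})$ to a law $\mP$. For almost every $t$, the
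marginal of $\mP$ at time $t$ has a density $\rho_t$, and \eqref{REG} holds for all admissible indices. Moreover,
$\rho^n\to\rho$ and $\langle\rho^n\rangle\to\langle\rho\rangle$ almost everywhere and in $\mL^1_T(L^1)$, for every $T$.
\end{lemma}
\begin{proof}
By \eqref{U1} and H\"older's inequality, the $C^{1/3}([0,T])$ norms of $\int_0^\cdot\beta_n(t,Z^n_t)\dif t$ have bounded expectations.
The martingale parts of $V^n$ are tight by \eqref{ELL} and Kolmogorov's criterion. The initial law is fixed and $\dot X^n=V^n$.
Hence $(\mP_n)$ is tight, and we pass to a convergent subsequence. The existence of $\rho$ and \eqref{REG} follow from \eqref{U1},
lower semicontinuity and Fatou's lemma.

Fix an admissible triple. By the definition of the norm,
$$
\|\rho^n-\rho^n*g^{(\eps)}\|_{\mL^q_T(\mL^\bbp)}\lesssim\eps^{\alpha/2}
$$
uniformly in $n$, where the convolution is in $z$. The same holds for $\rho$. For fixed $\eps$, weak convergence of the marginals shows that
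$\rho^n_t*g^{(\eps)}(z)\to\rho_t*g^{(\eps)}(z)$ boundedly, for almost every $t$ and every $z$. Hence $\rho^n\to\rho$ in $L^1_{loc}$,
and almost everywhere along a subsequence. Scheff\'e's lemma gives convergence in $\mL^1_T(L^1)$. Integrating in $v$ and passing to
a further subsequence gives the claim for $\langle\rho^n\rangle$.
\end{proof}

All remaining limits are taken with the following form of Vitali's theorem.

\begin{lemma}\label{Vit}
On a measure space, let $0\leq\varrho_n\to\varrho$ in $L^1$ and almost everywhere, and let $f_n\to f$ almost everywhere.
If $L:=\sup_n\int|f_n|^{3/2}\varrho_n<\infty$, then $f\varrho\in L^1$ and $f_n\varrho_n\to f\varrho$ in $L^1$.
\end{lemma}
\begin{proof}
We may take $f_n$ real valued. By Fatou's lemma, $\int|f|^{3/2}\varrho\leq L$. So truncating $f_n$ and $f$ at $\pm m$ changes
$f_n\varrho_n$ and $f\varrho$ by at most $L/\sqrt m$ in $L^1$. For the truncated functions, use dominated convergence.
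\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We work along the subsequence of Lemma \ref{Comp}, which already gives \eqref{REG}.

({\sc Step 1}) Apply Lemma \ref{Vit} on $[0,T]\times Q\times\mR^{2d}$ with
$$
\varrho_n(t,z,z'):=\rho^n_t(z'),\qquad f_n(t,z,z'):=b(t,z,\rho^n_t(z),z').
$$
Its hypotheses hold by {\bf (H$_1$)} and \eqref{U2}. Integrating in $z'$, we get $b_{\rho^n}\to b_\rho$ in $L^1_{loc}(\mR^{1+2d})$.
In the same way, {\bf (H$_2$)} gives $a_{\rho^n}\to a_\rho$ in $L^1_{loc}$. Since $\phi_n$ is an approximate identity,
$\beta_n\to b_\rho$ and $A_n\to a_\rho$ in $L^1_{loc}$, and almost everywhere along a further subsequence.
By Fatou's lemma and \eqref{U1},
\begin{align}\label{INT}
\int_0^T\!\!\int|b_\rho|^{3/2}\rho<\infty.
\end{align}

({\sc Step 2}) For $\varphi\in C^\infty_c(\mR^{2d})$ put
$$
f:=\tr(a_\rho\nabla_v^2\varphi)+v\cdot\nabla_x\varphi+b_\rho\cdot\nabla_v\varphi,
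$$
and define $f_n$ likewise with $A_n,\beta_n$. Let $\omega$ be the canonical process and $s<t\leq T$. Let $G$ be a continuous
function of $\omega|_{[0,s]}$ with $|G|\leq1$. For a function $\psi(r,z)$, write
$$
R(\psi):=G\cdot\Big(\varphi(\omega_t)-\varphi(\omega_s)-\int_s^t\psi(r,\omega_r)\dif r\Big).
$$
It\^o's formula gives $\mE^{\mP_n}R(f_n)=0$. If $\psi\in C_c(\mR^{1+2d})$, then $R(\psi)$ is bounded and continuous. So, by
Lemma \ref{Vit} and \eqref{U1},
$$
|\mE^\mP R(\psi)|=\lim_n|\mE^{\mP_n}R(\psi)|\leq\lim_n\int_0^T\!\!\int|f_n-\psi|\rho^n=\int_0^T\!\!\int|f-\psi|\rho.
$$
Thus $|\mE^\mP R(f)|\leq2\int_0^T\!\int|f-\psi|\rho$. Since $C_c$ is dense in $L^1(\rho\,\dif t\dif z)$, we conclude that
$\mE^\mP R(f)=0$. This means that $\varphi(\omega_t)-\int_0^tf(r,\omega_r)\dif r$ is a $\mP$-martingale. Taking expectations gives
\eqref{FPK} with initial value $\nu$.

({\sc Step 3}) Write $\omega=Z=(X,V)$ and use the augmented canonical filtration. By \eqref{INT} and localization, Step 2 applies to the
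coordinate functions and their products. It shows that $X_t=X_0+\int_0^tV_r\dif r$, and that
$M_t:=V_t-V_0-\int_0^tb_\rho(r,Z_r)\dif r$ is a continuous local martingale with bracket $2\int_0^ta_\rho(r,X_r)\dif r$.
By L\'evy's theorem, $W_t:=\int_0^t(2a_\rho)^{-1/2}(r,X_r)\dif M_r$ is a Brownian motion. The pair $(Z,W)$ is the required weak solution.
\end{proof}

\section{A counterexample}

The norm $\nor\cdot\nor$ hardly sees a large bump that moves fast. This is why the alternative in Theorem \ref{Main} cannot be dropped.

\begin{proposition}\label{Cex}
For every $(q_1,\bbp_1)$ satisfying \eqref{TH}, there are $b$ and $\nu$ such that {\bf (H$_1$)} holds, $b$ does not depend on $r$,
and \eqref{SDE} with $a=\mI$ has no weak solution with initial law $\nu$.
\end{proposition}
\begin{proof}
Let $e_1$ be the first basis vector of $\mR^d$ and $z_k:=(0,2^{kq_1}e_1)$. Put
$\nu:=\frac12\delta_0+\sum_{k\geq1}2^{-k-1}\delta_{z_k}$ and
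$$
b(t,z,z'):=e_1\1_{\{|z|\leq1\}}\sum_{k\geq1}2^k\1_{\{|z'-\Gamma_tz_k|\leq1\}},\qquad
h(t,y):=\sum_{k\geq1}2^k\1_{\{|y+\Gamma_tz_k|\leq2\}}.
$$
Then $|b(t,z,z')|\leq h(t,z-z')$. The speeds $2^{kq_1}$ are more than $12$ apart, so a unit cube meets the support of at most one
term of $h$. It meets the $k$-th one during a time at most $5\cdot2^{-kq_1}$. Hence $\nor h\nor\leq5^{1/q_1}$.

Suppose that a weak solution exists. The event $\{Z_0=z_k,\ \sup_{t\leq1}|W_t|\leq\frac12\}$ has probability $c\,2^{-k-1}$, with $c>0$
independent of $k$. The drift vanishes outside the unit ball. So on this event, for $t\leq1$, we have $|Z_t-\Gamma_tz_k|\leq1$ up to the first
entrance into that ball. Since $|\Gamma_tz_k|>4$, there is no such entrance before time $1$. Consequently,
$$
e_1\cdot b_\rho(t,z)\geq\sum_{k\geq1}2^k\,c\,2^{-k-1}=\infty\quad\mbox{for $|z|\leq1$ and almost every $t\leq1$.}
$$
But with probability $\frac12$ the path starts at $0$, and then it spends a positive time in the unit ball.
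The drift integral in \eqref{SDE} diverges, which is a contradiction.
\end{proof}

\end{document}
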